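\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\iq}{\int_{\bf q}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\begin{document}

\title{\bf Stationary distribution of electrons and phonons in crossed electric and quantizing magnetic fields at supersonic drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupled kinetic equations of electrons and acoustic phonons in crossed electric and quantizing magnetic fields are studied with the drag of each phonon mode determined self-consistently.

Three results are proved without the quasielastic approximation. In a band of finite width the amplification of phonons saturates at any degree of quantization. If the Hall velocity $V$ exceeds the sound velocity $s$, the mean energy of electrons in any stationary state has an explicit lower bound, independent of $V$ and of the lattice temperature. In the ultraquantum limit the stationary distribution of electrons is unique, and it exists for every $V>s$ if a condensate of undamped phonons is admitted.

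For quasielastic scattering in the ultraquantum limit both distribution functions are found explicitly, and there is no condensate. The electron distribution is not a Fermi function. At weak lattice damping it changes discontinuously at $V=s$ and becomes triangular or trapezoidal in the longitudinal momentum.
\end{abstract}

\section{Introduction}

We consider a uniform semiconductor in an electric field $E=E_x$ and a quantizing magnetic field $H=H_z$, and put $\hbar=k_B=1$. The electrons drift along $y$ with the Hall velocity $V=cE/H$. In the drifting frame their energy is
\begin{equation}
\varepsilon_l(p)=\Omega\left(l+\frac12\right)+\frac{p^2}{2m},
\label{spec}
\end{equation}
where $\Omega$ is the cyclotron frequency, $l$ is the Landau index and $p=p_z$. In the same frame an acoustic phonon has the energy $\omega^\star_q=sq-Vq_y$. For $V>s$ this energy is negative inside the Cherenkov cone. The electrons then amplify sound, a process associated with the kink in the current--voltage curve of bismuth \cite{Esaki}.

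For equilibrium phonons the heating of electrons was calculated by Kazarinov and Skobov \cite{KS}. In the quantum limit it is described by the temperature $T(1+V^2/2s^2)$, where $T$ is the lattice temperature. The early work is reviewed in \cite{ZZ}. The closest work to ours is that of Gassym \cite{G}, who included the heating of phonons and the mutual drag. For quasielastic scattering he obtained a Fermi distribution with the temperature
\begin{equation}
T_{ef}=\widetilde T\left\{1+\left(1-\frac Vu\right)^2
\left[\left(1-\frac{u^2}{s^2}\right)^{-1/2}-1\right]\right\},
\label{gas}
\end{equation}
where $u$ and $\widetilde T$ are the drift velocity and the temperature of phonons. For $u>s$ he found an exponential growth of the number of phonons.

In Eq. (\ref{gas}) all modes have the same $u$. However, the drag of a mode is determined by its absorption by electrons. This depends strongly on ${\bf q}$ and on the unknown electron distribution. The growth increment depends on that distribution too. Thus the state of the system above the sound barrier is not determined in \cite{G}.

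Later work on supersonic drift has dealt mainly with low-dimensional systems. The theory of magneto-oscillations \cite{DGV} uses equilibrium Fermi and Planck functions, and the balance equations of \cite{Lei} assume a Fermi form. The amplification of sound in graphene has been calculated with a given increment \cite{BA}, and coupled equations for a quantum wire have been integrated numerically \cite{LH}. The need for a theory of electron heating is noted in the recent experimental work \cite{Wang}.

In the present paper the bulk problem of \cite{G} is treated with no assumption on the form of either distribution. The results of Secs. 3 and 4 are exact consequences of the kinetic equations; we know of no earlier results of this kind for these equations. Sections 5 and 6 use the leading order of the quasielastic expansion, as do \cite{KS,G}.

Three ideas are borrowed. A phonon in a quantizing field selects electrons with a definite $p$, as in the theory of giant oscillations of sound absorption \cite{GSF}. Unstable waves reduce the slope of the distribution that drives them, as in the quasilinear theory of plasmas \cite{QL}. A bound on the slope can be handled by a variational inequality with a multiplier, as in models of sandpiles \cite{Pr,AMRT}.

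\section{The spectrum of transitions and the kinetic equations}

Let $k=(q_x^2+q_y^2)^{1/2}$, $q_y=k\cos\theta$, $R=(m\Omega)^{-1/2}$ and $\iq=\int d^3q/(2\pi)^3$. The concentration of electrons is
\begin{equation}
n=\rho\sum_l\int f_l(p)\,dp,\qquad \rho=\frac{g_s}{(2\pi R)^2},
\end{equation}
where $g_s$ is the spin degeneracy. An electron $(l,p)$ can emit a phonon ${\bf q}$ if
\begin{equation}
\varepsilon_l(p)-\varepsilon_{l'}(p-q_z)=\omega_q^\star .
\label{res}
\end{equation}
We call a solution $i=(l,l',p)$ of Eq. (\ref{res}) a channel of the mode ${\bf q}$. For any function $\phi_l(p)$, its values before and after the emission are denoted by $\phi_+$ and $\phi_-$, and $\Delta_i\phi=\phi_+-\phi_-$.

By the golden rule, the rate of emission minus the rate of absorption in a channel is
\begin{equation}
j_i=W_i\,(S_i+N_{\bf q}\Delta_if),\quad S_i=f_+(1-f_-),\quad
W_i=\frac{2\pi\rho\,|C_q|^2|I_{ll'}(k)|^2}{|v_+-v_-|}.
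\end{equation}
Here $v=\partial\varepsilon/\partial p$, $C_q$ is the coupling constant, and $I_{ll'}$ is the matrix element of $\exp(i{\bf k}\cdot{\boldsymbol\eta})$, with ${\boldsymbol\eta}$ the cyclotron coordinate. In particular, $\sum_l|I_{ll'}|^2=1$ and $I_{00}^2=\exp(-k^2R^2/2)$.

The equations for the diagonal elements of the density matrices are
\begin{align}
\frac{\partial N_{\bf q}}{\partial t}&=\sum_ij_i-\beta_q\,(N_{\bf q}-N^0_q),
\label{ph}\\
\rho\sum_l\int\phi_l\,\frac{\partial f_l}{\partial t}\,dp&=-\iq\sum_ij_i\,\Delta_i\phi ,
\label{el}
\end{align}
where $\phi$ is an arbitrary bounded function. These are Eqs. (12) and (14) of \cite{G} before averaging over states of equal energy. The function $N^0_q$ is the Planck distribution at $T>0$, and $\beta_q$ is the rate of relaxation on thermal phonons and boundaries. As in \cite{G}, interelectronic collisions, defects and the broadening of levels are neglected.

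We assume that $V\neq s$, and that $|C_q|^2$ and $\beta_q$ are positive continuous functions of $q>0$. We also assume that $|C_q|^2\le{\rm const}\cdot q$, that $\beta_q\ge\beta_0>0$, and that $\beta_q$ is bounded by a polynomial. The standard example is the deformation potential, $|C_q|^2=C_0q$, with constant $\beta$. Relations for modes are understood to hold for almost all ${\bf q}$. We put
\begin{equation}
W=\sum_iW_i,\qquad \lambda=\frac{W}{\beta},\qquad \Gamma=\sum_iW_i\Delta_if ,
\end{equation}
so that $\Gamma-\beta$ is the increment of the mode.

By a finite band we mean that finitely many levels are retained, with $|p|\le P$. In this case
\begin{equation}
\iq W<\infty,\qquad \iq\beta N^0<\infty .
\end{equation}
The second relation is obvious. The first integral can be written as an integral of the energy $\delta$-function over the bounded momenta $p_\pm$ and over $q_x,q_y$. For $V>s$ the integral over $q_x,q_y$ is bounded because $|\partial\omega^\star/\partial q_y|\ge V-s$ and $I_{ll'}$ has Gaussian decay. For $V<s$ it is bounded because the level lines of $\omega^\star$ are ellipses whose area is quadratic in $\omega^\star$.

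\section{The main equations at arbitrary degree of quantization}

Let us first examine the growth of phonons in a finite band. Put $Q=\sum_iW_i(\Delta_if)^2$. The Cauchy inequality gives $\Gamma^2\le WQ$, so that
\begin{equation}
\Gamma\le\frac\beta2+\frac{\Gamma^2}{2\beta}\le\frac\beta2+\frac{\lambda Q}{2}.
\end{equation}
For the weighted number of phonons ${\cal N}=\iq N/(1+\lambda)$, Eq. (\ref{ph}) then yields
\begin{equation}
\frac{d{\cal N}}{dt}\le\iq(W+\beta N^0)-\frac{\beta_0}{2}{\cal N}+\frac12\iq QN .
\label{n1}
\end{equation}
On the other hand, Eq. (\ref{el}) with $\phi=f/2$ gives
\begin{equation}
\frac{dZ}{dt}\le\frac12\iq W-\frac12\iq QN,\qquad
Z=\frac\rho4\sum_l\int f_l^2\,dp .
\label{n2}
\end{equation}
The terms with $QN$ cancel in the sum of Eqs. (\ref{n1}) and (\ref{n2}). Since $0\le Z\le n/4$, we obtain a linear differential inequality for ${\cal N}+Z$, and its integration gives
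\begin{equation}
{\cal N}(t)\le\frac n4+\max\left\{{\cal N}(0),\ \frac1{\beta_0}\iq(3W+2\beta N^0)\right\}.
\label{sat}
\end{equation}
By Fatou's lemma, $\liminf_{t\to\infty}N_{\bf q}(t)$ is finite for almost all ${\bf q}$. The form of the spectrum (\ref{spec}) has not been used, except for the finiteness of $\iq W$.

\medskip\noindent
{\bf Result 1.} {\it In a finite band, every solution of Eqs. (\ref{ph}) and (\ref{el}) with finite ${\cal N}(0)$ and convergent collision integrals obeys Eq. (\ref{sat}). The occupation numbers cannot tend to infinity on any set of modes of nonzero volume.}

\medskip
Thus the exponential growth found in \cite{G} is only an initial stage. No nonlinear damping of phonons is needed to stop it.

Now let $V>s$, and let us take the full spectrum (\ref{spec}) without a cutoff. Consider a stationary state in which the mean energies per electron,
\[
{\cal E}_\parallel=\overline{p^2}/2m,\qquad {\cal E}_\perp=\Omega\,(\overline{l}+1/2),
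\]
are finite. From Eq. (\ref{ph}) we have $(\beta-\Gamma)N\ge\beta N^0>0$, so that $\Gamma<\beta$.

Introduce the variable $p=m\omega^\star_q/q_z$ in place of $\theta$. Its definition reads $Vk\cos\theta=sq-pq_z/m$. Since $V>s$, this equation has a solution $0<\theta<\pi$ for any $k>0$ and any $p$ in a bounded interval, provided that $|q_z|$ is small. Hence $(k,q_z,p)$ are regular coordinates of the modes near the Cherenkov cone. The channel $(l,l')$ has the momenta
\[
p_\pm=p-\frac{(l-l')m\Omega}{q_z}\pm\frac{q_z}{2},
\]
and $|v_+-v_-|=|q_z|/m$. Put $\Phi_k(p)=\sum_lI_{ll}^2(k)f_l(p)$. Omitting from $\Gamma<\beta$ the positive terms with $l\ne l'$, we find
\begin{equation}
\Phi_k\left(p+\frac{q_z}2\right)-\Phi_k\left(p-\frac{q_z}2\right)\le
\frac{\beta_q|q_z|}{2\pi\rho m|C_q|^2}+\sum_{l\ne l'}|I_{ll'}|^2f_{l'}(p_-).
\label{diff}
\end{equation}

We integrate Eq. (\ref{diff}) over $p$ with a smooth weight $0\le\chi\le1$ of compact support. For small $|q_z|$ the last sum contains only momenta $|p_-|>m\Omega/(2|q_z|)$. By $\sum_l|I_{ll'}|^2=1$, its integral is at most
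\[
\left(\frac{2q_z}{m\Omega}\right)^2\sum_{l'}\int p^2f_{l'}\,dp=O(q_z^2).
\]
Dividing by $|q_z|$ and letting $q_z\to\pm0$, we get $|\int\chi'\Phi_k\,dp|\le K_k\int\chi\,dp$, that is,
\begin{equation}
\left|\frac{d\Phi_k}{dp}\right|\le K_k\equiv\frac{\beta_k}{2\pi\rho m|C_k|^2}.
\label{slope}
\end{equation}
The integrated inequality is continuous in $k$, so that Eq. (\ref{slope}) holds for every $k>0$.

A distribution with a small slope must be wide. Namely,
\begin{equation}
\Phi\ge0,\quad|\Phi'|\le K\quad\Longrightarrow\quad
\int p^2\Phi\,dp\ge\frac1{6K}\left(\int\Phi\,dp\right)^2 .
\label{tent}
\end{equation}
To see this, we may take $\Phi$ even and compare it with the triangle $\Phi^0=K\max(p_0-|p|,0)$ of the same area, for which equality holds. The difference $\Phi-\Phi^0$ does not decrease on $(0,p_0)$, is nonnegative for $p>p_0$, and has zero integral. Hence $(p^2-p_1^2)(\Phi-\Phi^0)\ge0$ for some $p_1$, and integration gives Eq. (\ref{tent}).

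Further, $I_{ll}$ is the mean value of $\cos({\bf k}\cdot{\boldsymbol\eta})$ in the level $l$, and the mean value of $\eta_x^2$ is $R^2(l+1/2)$. Therefore
\[
1\ge I_{ll}^2\ge2I_{ll}-1\ge1-k^2R^2(l+1/2).
\]
Applying Eq. (\ref{tent}) to $\Phi_k$, we obtain
\begin{equation}
{\cal E}_\parallel\ge\frac{\pi n|C_k|^2}{6\beta_k}
\left(1-\frac{k^2R^2{\cal E}_\perp}{\Omega}\right)^2
\quad\text{for all } k^2R^2<\frac{\Omega}{{\cal E}_\perp}.
\label{en}
\end{equation}
For the deformation potential with constant $\beta$, the choice $k^2R^2=\Omega/(5{\cal E}_\perp)$ gives
\begin{equation}
{\cal E}_\parallel\left(\frac{{\cal E}_\perp}{\Omega}\right)^{1/2}\ge
\frac{8\pi}{75\sqrt5}\,\frac{nC_0}{\beta R}.
\label{en2}
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it For any $V>s$, any degree of quantization and any degeneracy, a stationary state of finite mean energy obeys Eqs. (\ref{slope}) and (\ref{en}). These bounds contain neither $V$ nor $T$.}

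\medskip
By Eq. (\ref{en2}) the mean energy grows at least as $\beta^{-2/3}$ when $\beta\to0$, however small $V-s$ may be. Only the phonon equation has been used. Result 2 therefore remains true if other collision integrals are added to Eq. (\ref{el}).

\section{The stationary solution in the ultraquantum limit}

We now retain the level $l=0$ with $|p|\le P$. In this section $\varepsilon(p)$ may be any even function with continuous $\varepsilon''>0$, which includes the Kane spectrum. We assume that $\varepsilon(P)-\varepsilon(0)>sP$, and that the mean occupation $\bar f=n/(2\rho P)$ lies between 0 and 1. We write $B_{\bf q}=|C_q|^2\exp(-k^2R^2/2)$.

The left side of Eq. (\ref{res}) is now strictly monotonic in $p$, so that a mode has at most one channel. The modes without a channel remain in equilibrium and are omitted from the integrals. Put $G[\phi]=\lambda\Delta\phi$. The stationary Eq. (\ref{ph}) is solved exactly:
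\begin{equation}
N[f]=\frac{N^0+\lambda S}{1-G[f]},\qquad G[f]<1 .
\label{N}
\end{equation}
Then Eq. (\ref{el}) becomes a closed equation for the electrons,
\begin{equation}
\iq\beta\,(N[f]-N^0)\,\Delta\phi=0 .
\label{closed}
\end{equation}
A solution with $0\le f\le1$ and $\iq\beta N<\infty$ will be called ordinary.

Let $V>s$. As in Sec. 3, for fixed $k$ and small $|q_z|$ each pair $(p,p-q_z)$ is the channel of some mode. The condition $G[f]\le1$, used for both signs of $q_z$, therefore implies
\begin{equation}
|f'(p)|\le\varepsilon''(p)\,\min_k\frac{\beta_k}{2\pi\rho B_k},
\label{lip}
\end{equation}
where $B_k$ is taken at $q_z=0$. So $f$ is a Lipschitz function. Conversely, $\lambda|q_z|$ is bounded, and hence $G[\phi]$ is bounded for every Lipschitz $\phi$.

The integral of Eq. (\ref{N}) over ${\bf q}$ can converge even when the denominator reaches zero. As in a Bose gas, the undamped modes may then hold an additional population $N^c$. It adds to Eq. (\ref{closed}) the term $\mu(G[\phi])$, where $\mu(\chi)=\iq(\beta/\lambda)N^c\chi$. To include populations concentrated on sets of zero volume, or at $q_z\to0$, we allow $\mu$ to be any positive linear functional on the space $L^\infty$ of bounded functions of ${\bf q}$.

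For $V>s$, a stationary state will thus mean a function $0\le f\le1$ with $G[f]<1$ and $\iq\beta N[f]|q_z|<\infty$, together with such a functional $\mu$, for which
\begin{equation}
\iq\beta\,(N[f]-N^0)\,\Delta\phi+\mu(G[\phi])=0,\qquad \mu(1-G[f])=0
\label{gen}
\end{equation}
for all Lipschitz $\phi$. The second relation says that the condensate occupies only modes with zero net damping. It forces $\mu=0$ if $\sup G[f]<1$. Ordinary solutions are the case $\mu=0$. For $V<s$ we consider only ordinary solutions.

\medskip
{\it Uniqueness.} Let $f$ and $g$ be two stationary states, with condensates $\mu_f$ and $\mu_g$, and let $w=f-g$. We have
\begin{equation}
S[f]-S[g]=\alpha_+w_+-\alpha_-w_-,\qquad 0\le\alpha_\pm\le1,
\label{alpha}
\end{equation}
with $\alpha_+=1-f_-$ and $\alpha_-=g_+$. Put $d_f=1-G[f]$ and $d_g=1-G[g]$. From Eq. (\ref{N}),
\begin{align*}
d_f\,(N[f]-N[g])&=\lambda\{(\alpha_++N[g])\,w_+-(\alpha_-+N[g])\,w_-\},\\
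d_g\,(N[f]-N[g])&=\lambda\{(\alpha_++N[f])\,w_+-(\alpha_-+N[f])\,w_-\}.
\end{align*}
For each mode we use the identity with the larger factor $d=\max(d_f,d_g)$. This gives
\begin{equation}
N[f]-N[g]=A_+w_+-A_-w_-,\qquad A_\pm>0,\qquad |A_+-A_-|\le\lambda/d .
\label{mono}
\end{equation}
Thus the flux through a channel increases with the occupation of its initial state and decreases with that of its final state, whether the mode is damped or amplified.

Let $U>0$ be an upper bound for $|\Delta f|+|\Delta g|$. Then
\begin{equation}
\beta\,|A_+-A_-|\,|\Delta w|\le2UW .
\label{dom}
\end{equation}
Indeed, for $\lambda\le1/(2U)$ this follows from $d\ge1/2$. For $\lambda>1/(2U)$ it follows from $\lambda|\Delta w|=|d_f-d_g|\le d$.

Take the test function $\psi=\min\{\max(w,0),\delta\}$ with $\delta>0$. We have
\[
f-\psi=\max\{\min(f,g),\,f-\delta\},\qquad
g+\psi=\min\{\max(f,g),\,g+\delta\}.
\]
The condition $G\le1$ is preserved on taking maxima and minima and on adding constants. Hence $G[f]-1\le G[\psi]\le1-G[g]$, and so $\mu_f(G[\psi])\ge0\ge\mu_g(G[\psi])$. Subtracting the equations for $f$ and $g$, we get
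\begin{equation}
\iq\beta\,(A_+w_+-A_-w_-)\,\frac{\Delta\psi}{\delta}\le0 .
\label{test}
\end{equation}

There are three kinds of modes in this integral.

(a) If $w_\pm$ are both nonpositive, or both at least $\delta$, the integrand vanishes.

(b) If $w_m=\min(w_+,w_-)$ lies in $(0,\delta)$, then $A_+w_+-A_-w_-=A\,\Delta w+(A_+-A_-)w_m$, where $A$ is one of $A_\pm$. Since $\Delta w\,\Delta\psi\ge0$ and $|\Delta\psi|\le|\Delta w|$, the integrand is at least $-2UW$ by Eq. (\ref{dom}). The integral of $W$ over these modes tends to zero with $\delta$.

(c) If exactly one of $w_\pm$ is positive, the integrand is positive. As $\delta\to0$ it increases to $\beta(A_+|w_+|+A_-|w_-|)$.

It follows from Eq. (\ref{test}) that the modes of kind (c) have zero volume. In other words, almost no channel joins the set $w>0$ to its complement.

At fixed $q_z$ the energy $\omega^\star$ takes all real values if $V>s$, and all values above $s|q_z|$ if $V<s$. These are regular values, so that a set of such pairs $(p_+,p_-)$ of nonzero area corresponds to a set of modes of nonzero volume. For $V>s$ all pairs of distinct momenta are therefore joined. For $V<s$ two momenta are joined if the chord of $\varepsilon(p)$ between them has a slope larger than $s$ in modulus. By convexity and $\varepsilon(P)-\varepsilon(0)>sP$, there is $p_1>0$ such that all $p>-p_1$ are joined to a neighborhood of $P$, and all $p<p_1$ to a neighborhood of $-P$. These two ranges overlap. In both cases we conclude that, almost everywhere,
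\begin{equation}
\text{either } f>g \text{ on the whole band, or } f\le g \text{ on the whole band.}
\label{comp}
\end{equation}
If the two concentrations are equal, then $f=g$.

\medskip
{\it Existence for $V>s$.} Let $X$ be the set of continuous functions $\phi$ on $[-P,P]$ with mean value $\bar f$ and $G[\phi]\le1$. It is convex, and by Eq. (\ref{lip}) it is compact in the uniform norm. For $h\in X$ let $\tilde h=\min\{\max(h,0),1\}$ and $S_h=\tilde h_+(1-\tilde h_-)$. Define on $X$ the functional
\begin{equation}
\Psi_h(\phi)=\iq\left\{\beta\left(\frac{N^0}{\lambda}+S_h\right)\Xi(G[\phi])+WS_h\Delta\phi\right\},
\end{equation}
where $\Xi(z)=-\ln(1-z)-z\ge0$.

This functional vanishes at $\phi=\bar f$. It is strictly convex where it is finite, and it is lower semicontinuous by Fatou's lemma. Hence it has a unique minimizer ${\cal T}h\in X$.

For $\phi\in X$ and $0<\sigma<1$, put $\phi^\sigma=(1-\sigma)\phi+\sigma\bar f$. Then $G[\phi^\sigma]\le1-\sigma$, so that $\Xi\le{\rm const}\cdot|G|$. The integrand of $\Psi_h(\phi^\sigma)$ is therefore bounded by ${\rm const}\cdot(\beta N^0+W)$, uniformly in $h$. If $h_j\to h$ and ${\cal T}h_j\to\phi^*$, then
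\[
\Psi_h(\phi^*)\le\liminf_j\Psi_{h_j}({\cal T}h_j)\le\lim_j\Psi_{h_j}(\phi^\sigma)
=\Psi_h(\phi^\sigma)\le(1-\sigma)\Psi_h(\phi).
\]
Letting $\sigma\to0$, we see that $\phi^*={\cal T}h$. Thus ${\cal T}$ is a continuous map of a compact convex set into itself, and by Schauder's theorem it has a fixed point $f$. Since $\Psi_f(f)$ is finite, $G[f]<1$. We define $N$ by Eq. (\ref{N}) with $S=S_f$.

Let $\phi\in X$ and $\sup G[\phi]<1$. The derivative of the integrand of $\Psi_f$ at $f$ in the direction $\phi-f$ is $\beta(N-N^0)\Delta(\phi-f)$. By convexity, the difference quotients decrease to this derivative. They are integrable, and their integrals are nonnegative because $f$ is the minimizer. By monotone convergence the derivative is integrable, and
\begin{equation}
\iq\beta\,(N-N^0)\,\Delta(\phi-f)\ge0 .
\label{vi}
\end{equation}

The choice $\phi=\bar f$ shows that $\beta N\Delta f$ is integrable. Where $G[f]>1/2$ we have $\Delta f>1/(2\lambda)\ge{\rm const}\cdot|q_z|$. Elsewhere $\beta N\le2(\beta N^0+W)$. Hence $\iq\beta N|q_z|<\infty$, and the linear functional
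\[
L(\phi)=-\iq\beta\,(N-N^0)\,\Delta\phi
\]
is defined for all Lipschitz $\phi$. It depends only on $G[\phi]$. Rescaling $\phi$ and adding a constant to it, we find from Eq. (\ref{vi}) that
\[
L(f)\ge0,\qquad L(\phi)\le L(f)\,\max(\sup G[\phi],0).
\]

By the Hahn--Banach theorem there is a linear functional $\mu$ on $L^\infty$ such that $\mu(G[\phi])=L(\phi)$ and $\mu(\chi)\le L(f)\max(\sup\chi,0)$. Taking $\chi\le0$ shows that $\mu$ is positive. Taking $\chi=1$ gives $\mu(1)\le L(f)=\mu(G[f])$, so that $\mu(1-G[f])=0$. Both relations (\ref{gen}) are satisfied.

It remains to show that $\tilde f=f$. Equation (\ref{alpha}) also holds for the truncated $S$, because $\tilde f-\tilde g$ equals $w$ times a factor between 0 and 1. Therefore the alternative (\ref{comp}) applies to the truncated problem. The constants 0 and 1 solve this problem with $N=N^0$ and $\mu=0$. Applying (\ref{comp}) to the pairs $(f,1)$ and $(0,f)$ and using $0<\bar f<1$, we get $0\le f\le1$.

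\medskip\noindent
{\bf Result 3.} {\it In the ultraquantum limit, for every $V>s$ and every $0<n<2\rho P$, there is a stationary state in the sense of Eq. (\ref{gen}). The functions $f$ and $N[f]$ are unique, and $f$ increases with $n$. For $V<s$ there is at most one ordinary solution for each $n$. No restriction is placed on the inelasticity, the degeneracy or the strength of the drag.}

\medskip
By uniqueness and the symmetry $z\to-z$, the function $f$ is even.

\section{The distribution functions for quasielastic scattering}

We return to the parabolic spectrum and consider the region
\begin{equation}
\frac{s+V}{R}\ll T,\ \frac{p^2}{2m}\ll\Omega .
\end{equation}
We keep the leading order in these small ratios; the remainder is not estimated. The narrow interval $p^2/2m\lesssim(s+V)/R$ is excluded. The relevant phonons have $q\simeq k\sim1/R$ and $N^0\simeq T/(sk)$. For $p>0$ we put
\begin{equation}
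\begin{gathered}
M=\frac Vs,\qquad x=\frac{\omega^\star}{sk}=1-M\cos\theta,\qquad
y=-\frac{df}{dp},\qquad F=f(1-f),\\
\Lambda_k=\frac{2\pi\rho mB_k}{\beta_k},\qquad \kappa=\frac1{\max_k\Lambda_k}.
\end{gathered}
\end{equation}
Then $\lambda=\Lambda_k/|q_z|$, and Eq. (\ref{lip}) reads $|y|\le\kappa$ for $M>1$. We assume that $\Lambda_k$ is twice differentiable at its maximum.

For given $p,k,\theta$, Eq. (\ref{res}) has two roots. They correspond to forward scattering, $q_z=\omega^\star/v$, and to backward scattering, $q_z=2p$. For both roots $\Delta f=-y\omega^\star/v$ and $S=F$. From Eq. (\ref{N}),
\begin{equation}
\beta(N-N^0)=W\,\frac{F-Txy/v}{1-G},\qquad
G=\begin{cases}-\Lambda_ky\sgn x&\text{(forward)},\\ -\gamma x&\text{(backward)},\end{cases}
\end{equation}
where $\gamma=\Lambda_ky\,sk/(2pv)$. Thus the drag of the forward phonons is stronger than that of the backward ones by the large factor $2pv/|\omega^\star|$.

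In Eq. (\ref{closed}) we take an even $\phi$, so that $\Delta\phi=\phi'\omega^\star/v$. We then change the variable from $q_z$ to $p$. For both roots $W|dq_z|=2\pi\rho B_k\,dp/v$. Since $\phi'$ is arbitrary, at each $p$ we have
\begin{equation}
\left\langle x\left(F-\frac{Txy}{v}\right)r\right\rangle=0,\qquad
r=\frac1{1+\Lambda_ky\sgn x}+\frac1{1+\gamma x}.
\label{flux}
\end{equation}
The brackets denote the average with the normalized weight $k^2B_k\,dk\,d\theta$.

Each term of Eq. (\ref{flux}) has the form $x(F-Txy/v)/(1+ay)$, where $a$ has the sign of $x$. Its derivative with respect to $y$ is $-(Tx^2/v+axF)/(1+ay)^2<0$. At $y=0$ the left side equals $2F$. So there is at most one root, and it is positive. In terms of the local temperature $T_e=vF/y$,
\begin{equation}
f=\left\{1+{\rm const}\cdot\exp\int^\varepsilon\frac{d\varepsilon'}{T_e(\varepsilon')}\right\}^{-1},
\qquad T_e=T\,\frac{\langle x^2r\rangle}{\langle xr\rangle}.
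\label{Te}
\end{equation}

Both earlier results are contained in Eq. (\ref{Te}). If $\Lambda_k\to0$, then $r=2$ and $T_e=T(1+M^2/2)$, as in \cite{KS}.

Suppose instead that $r$ is replaced by $1/(1+\gamma x)$ with one constant $\gamma$. Using $\langle xr\rangle=1-\gamma\langle x^2r\rangle$, we find
\[
T_e=\widetilde T\left\langle\frac{x^2}{1-(u/s)\cos\theta}\right\rangle,\qquad
u=\frac{\gamma V}{1+\gamma},\qquad \widetilde T=\frac{T+\gamma T_e}{1+\gamma}.
\]
The angular average gives exactly Eq. (\ref{gas}). In this region, therefore, the Fermi form of \cite{G} results from giving all modes the same drag.

\medskip
For $0<M<1$ we have $x>0$. The forward term of $r$ does not depend on $\theta$, and by itself it gives the ratio $1+M^2/2$ in Eq. (\ref{Te}). For the backward term, $1/(1+\gamma x)$ decreases with $x$, while $x/(1+\gamma x)$ increases. By Chebyshev's inequality for the measures $x\,d\theta$ and $d\theta$, its ratio lies strictly between 1 and $1+M^2/2$. Hence the left side of Eq. (\ref{flux}) is negative at $y=vF/T$. The root exists, and
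\begin{equation}
T<T_e(\varepsilon)<T\left(1+\frac{M^2}2\right).
\label{sub}
\end{equation}
In the tail of the distribution $\gamma\to0$, and $T_e$ tends to the upper limit. So $T_e$ is not constant.

\medskip
For $M>1$ the bound $y\le\kappa$ gives $\gamma|x|\le|\omega^\star|/(2pv)\ll1$. The backward term of $r$ is then equal to 1, and the angular integrals are elementary. Let $a_\pm$ and $b_\pm$ be the contributions of the angles with $\pm x>0$ to $\langle|x|\rangle$ and $\langle x^2\rangle$. With $\theta_0=\arccos(1/M)$,
\begin{equation}
\begin{aligned}
a_-&=\frac1\pi\left(\sqrt{M^2-1}-\theta_0\right),& a_+&=1+a_-,\\
b_-&=\frac1\pi\left[\left(1+\frac{M^2}2\right)\theta_0-\frac32\sqrt{M^2-1}\right],& b_+&=1+\frac{M^2}2-b_- .
\end{aligned}
\end{equation}
The local temperature becomes a function of the slope alone:
\begin{equation}
T_e(y)=T\,\frac{b_+r_+(y)+b_-r_-(y)}{a_+r_+(y)-a_-r_-(y)},\qquad
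r_\pm(y)=1+\left\langle\frac1{1\pm\Lambda_ky}\right\rangle .
\label{Ty}
\end{equation}

As $y\to\kappa$ the integral $r_-$ diverges, because $1-\kappa\Lambda_k$ vanishes at least quadratically at the maximum of $\Lambda_k$. The denominator of Eq. (\ref{Ty}) therefore decreases from 2 to $-\infty$. It has exactly one zero $y_*$:
\begin{equation}
a_+r_+(y_*)=a_-r_-(y_*),\qquad 0<y_*<\kappa .
\label{ystar}
\end{equation}
The slope $y_*$ depends neither on $T$ nor on $n$.

Both $yr_+$ and $yr_-$ increase with $y$. Hence $yT_e(y)/T$ increases from 0 to $\infty$ on the interval $0\le y<y_*$, and its derivative is at least $1/2$. Let $Y$ be the inverse function. The distribution of electrons is the solution of
\begin{equation}
\frac{df}{dp}=-Y\left(\frac{p\,f(1-f)}{mT}\right),\qquad p>0 .
\label{ode}
\end{equation}
The distribution of phonons follows from Eq. (\ref{N}):
\begin{equation}
N_{\rm forward}=\frac{T/(sk)+\Lambda_kvF/|\omega^\star|}{1+\Lambda_ky\sgn\omega^\star},\qquad
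N_{\rm backward}=\frac T{sk}+\frac{\Lambda_kF}{2p}.
\label{Nexp}
\end{equation}
The first expression is evaluated at $p=m|\omega^\star/q_z|$ and the second at $p=|q_z|/2$. Since $y<y_*<\kappa$, the denominator in Eq. (\ref{Nexp}) is bounded away from zero.

\medskip\noindent
{\bf Result 4.} {\it To leading quasielastic order, the stationary state at any $V>s$ is given by Eqs. (\ref{Ty})--(\ref{Nexp}). All modes have positive net damping, and there is no condensate. The local temperature tends to $T(1+V^2/2s^2)$ as $y\to0$ and diverges as $y\to y_*$, so that $f$ is not a Fermi function.}

\section{The statistics of electrons above the sound barrier}

The function $Y$ is Lipschitz. Hence Eq. (\ref{ode}) has one solution for each $0<f(0)<1$, and different solutions do not intersect. The concentration $n=\rho\int f\,dp$ increases continuously with $f(0)$, which takes the place of the chemical potential. The tail of $f$ is Maxwellian, so that the cutoff $P$ is immaterial when it lies well beyond the occupied region.

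Let us consider weak lattice damping, $n\gg\rho mTy_*$, at fixed $M>1$. We have $Y(z)\to y_*$ as $z\to\infty$. The distribution therefore tends to
\begin{equation}
f(p)=\min\{1,\ y_*\max(p_0-|p|,0)\}.
\label{tri}
\end{equation}
On the sloping part of this function the argument of $Y$ is of order $n/(\rho mT)\gg y_*$, except near the ends, as required.

For $ny_*\le\rho$ the distribution is a triangle, and
\begin{equation}
p_0^2=\frac n{\rho y_*},\qquad {\cal E}_\parallel=\frac n{12\rho my_*}.
\label{e1}
\end{equation}
For $ny_*>\rho$ it is a trapezoid. With $p_F=n/(2\rho)$,
\begin{equation}
p_0=p_F+\frac1{2y_*},\qquad {\cal E}_\parallel=\frac1{6m}\left(p_F^2+\frac1{4y_*^2}\right).
\end{equation}
The lattice temperature has dropped out of these expressions.

For $M\gg1$ we have $a_-\simeq M/\pi$, and the expansion of Eq. (\ref{ystar}) in $y_*$ gives $y_*\simeq\pi/(M\langle\Lambda_k\rangle)$. The energy (\ref{e1}) is then linear in the electric field, as long as it is large compared with $TM^2$.

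For $M\to1+0$ we have $a_-,b_-\to0$ and $y_*\to\kappa$, while $T_e(y)\to3T/2$ at each $y<\kappa$. Equation (\ref{ode}) becomes
\begin{equation}
\frac{df}{dp}=-\min\left\{\frac{2p\,f(1-f)}{3mT},\ \kappa\right\}.
\end{equation}
Below the barrier there is no such limit on the slope. By Eq. (\ref{sub}), nondegenerate electrons have ${\cal E}_\parallel\le3T/4$ for all $M<1$.

For every $M>1$, on the other hand, the exact relations (\ref{lip}) and (\ref{tent}) give
\begin{equation}
{\cal E}_\parallel\ge\frac n{12\rho m\kappa}
=\frac\pi6\exp\left(-\frac12\right)\frac{nC_0}{\beta R}.
\label{jump}
\end{equation}
Here we assume that $n\le\rho\kappa P^2$, so that the comparison triangle fits in the band. The last expression refers to the deformation potential with constant $\beta$.

When the right side of Eq. (\ref{jump}) exceeds $3T/4$, the mean energy of nondegenerate electrons has a jump at $V=s$. Equation (\ref{e1}) with $y_*\to\kappa$ shows that the bound (\ref{jump}) is attained asymptotically just above the barrier at weak damping.

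\section{Conclusion}

The coupled equations of electrons and phonons in crossed fields have been studied above the sound barrier without a common drift velocity of phonons. The change of the electron distribution is by itself sufficient to stop the exponential amplification in a finite band. At any degree of quantization, a stationary supersonic state must have a mean energy above the bound (\ref{en}). In the ultraquantum limit this state exists and its electron distribution is unique, for arbitrary inelasticity.

For quasielastic scattering the Fermi function with the temperature (\ref{gas}) is replaced by Eq. (\ref{Te}), and for $V>s$ by the solution of Eq. (\ref{ode}). At weak lattice damping this solution has the form (\ref{tri}).

Some questions remain open. The existence of a stationary state with several occupied levels has not been proved, nor has the convergence of time-dependent solutions to the stationary one. A condensate has been excluded only in the quasielastic approximation. All results refer to the kinetic equations with sharp energy conservation. The broadening of levels and the nonlinear interaction of phonons, neglected here as in \cite{G}, can be expected to smooth the jump at $V=s$.

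\end{document}
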